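\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mes}{\operatorname{meas}}
\newcommand{\var}{\varepsilon}
\newcommand{\intl}{\int\limits}
\newcommand{\Beweisende}{\hfill\rule{0.2cm}{0.2cm}\medskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Persistence of vorticity and the energy equality\\
for the 3D Navier-Stokes and Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the energy equality for weak solutions of the 3D Navier-Stokes and
Euler equations whose gradient lies in the Onsager critical Lorentz space
$L^{\beta,\infty}_tL^p_x$, where $\frac1\beta+\frac6{5p}=1$ and
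$2\le p<\infty$. At a first blow-up time we prove it under a Type I bound on
the nonlinear term. As a corollary, a self-similar cascade of energy to
infinite frequency is impossible for every intermittency dimension $0\le d<1$.

\medskip
\noindent{\bf keywords:} Navier-Stokes equations, Euler equations, energy
equality, Type I blow-up, vorticity transport
\end{abstract}

\section{Introduction}

This paper is concerned with the balance of kinetic energy for the system
\begin{equation}
\partial_t u+(u\cdot\nabla)u=-\nabla\pi+\nu\Delta u,\qquad \nabla\cdot u=0
\qquad\text{in}\quad \R^3\times(0,T).
\label{NS}
\end{equation}
These are the Navier-Stokes equations if $\nu>0$, and the Euler equations if
$\nu=0$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. A smooth solution
of finite energy obeys the energy equality
\begin{equation}
\|u(t)\|_2^2+2\nu\intl_s^t\|\nabla u(t')\|_2^2\,dt'=\|u(s)\|_2^2 .
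\label{EE}
\end{equation}
For the weak solutions of Leray \cite{ler} only an inequality is known, and it
is an old open problem whether they satisfy \eqref{EE}. The problem is open
even for a solution which is smooth for $t<T$. In this case one asks whether
$u(t)$ converges strongly in $L^2$ as $t\to T^-$ (see \cite{shv,ls}, and
\cite{hua,pg} for recent work).

Sufficient conditions for \eqref{EE} go back to Lions \cite{lio}, who assumed
$u\in L^4_tL^4_x$, and to Shinbrot \cite{shi}. For $\nu>0$ these are contained
in the Onsager type condition $u\in L^3_tB^{1/3}_{3,\infty}$, see
\cite{cet,ccfs}. In terms of the gradient, the equality is known if
\begin{equation}
\nabla u\in L^\beta(0,T;L^p),\qquad \frac1\beta+\frac6{5p}=1,\qquad p\ge\frac95,
\label{strong}
\end{equation}
see \cite{bc}, \cite[Theorem 1.3]{cl}, and \cite{wwwy} for the Euler
equations. Such conditions just miss the Type I rates, which belong to weak
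Lebesgue spaces in time. For $\nu>0$, Leslie and Shvydkoy \cite{ls} proved
\eqref{EE} under the bound $\|u(t)\|_\infty\le C(T-t)^{-1/2}$. Cheskidov and
Luo \cite{cl} extended this to
$u\in L^{\beta,\infty}_tB^{2/\beta+2/p-1}_{p,\infty}$ with $1\le\beta<p$ and
$\frac2p+\frac1\beta<1$. In the range $\frac2p+\frac1\beta\ge1$, which contains
\eqref{strong}, their result requires strong integrability in time.

The following scenario, described in \cite[Section 2]{cl}, shows where these
criteria stop. Suppose that at time $t$ a fixed amount of energy lives at a
length scale $\ell(t)$, on a set of volume $\ell(t)^{3-d}$, and is handed to
the next smaller scale within one turnover time. Then, with
$\gamma=\frac2{5-d}$,
\begin{equation}
\ell(t)\sim(T-t)^\gamma,\qquad \|u(t)\|_\infty\sim(T-t)^{\gamma-1},\qquad
\|\nabla u(t)\|_2\sim(T-t)^{-\gamma}.
\label{cascade}
\end{equation}
For $0\le d<1$ the total dissipation is finite, while the energy flux through
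every scale is the same. Thus bounds on the size of the flux do not rule out
this cascade, and in \cite{cl} it serves as heuristic evidence that the
criteria obtained there are sharp.

Our aim is to show that the cascade nevertheless cannot occur. We start from an
idea of Chae and Wolf \cite{cw}. They proved that a solution of the Euler
equations with $\|\nabla u(t)\|_\infty\le C(T-t)^{-1}$ cannot concentrate
energy in an atom. They rescale around the atom, show that the vorticity of
the limit is confined to a shrinking ball, and observe that this is impossible
because vorticity is carried by a volume preserving flow. We use the same
obstruction. However, we have neither a Lipschitz bound nor a single point of
concentration, and so we need a quantitative form of it which concerns only
most particles. It says that every stage of a cascade leaves a fixed amount of
energy behind in $u(T)$, at the length scale of that stage. This cannot happen
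infinitely often, since $u(T)\in L^2$.

\medskip
By a {\it weak solution} on $[0,T]$ we mean a divergence free field
\[
u\in C_w([0,T];L^2(\R^3))\cap L^2(0,T;H^1(\R^3))
\]
which satisfies \eqref{NS} against divergence free test functions. No energy
inequality is assumed. We call $u$ {\it regular} on $[0,T)$ if in addition
$u\in C([0,T);H^3(\R^3))$. The notation $\nabla u\in L^{\beta,\infty}(0,T;L^p)$
means that
\[
\sup_{\lambda>0}\lambda^\beta\mes\{t\in(0,T)\,|\,\|\nabla u(t)\|_p>\lambda\}<+\infty .
\]
Our first result is the endpoint version of \eqref{strong}.

\begin{thm}
\label{thm1}
Let $\nu\ge0$, $2\le p<+\infty$ and $\frac1\beta+\frac6{5p}=1$. Let $u$ be a
weak solution of \eqref{NS} on $[0,T]$ such that
\begin{equation}
\nabla u\in L^{\beta,\infty}(0,T;L^p(\R^3)).
\label{weak}
\end{equation}
Then $u\in C((0,T];L^2(\R^3))$, and \eqref{EE} holds for all $0<s<t\le T$.
\end{thm}

A Leray-Hopf solution attains its initial value strongly, so that for such a
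solution $s=0$ is included. For $p=2$ the condition reads
$u\in L^{5/2,\infty}(0,T;H^1)$. The scaling of \eqref{weak} is that of
\eqref{cascade} with $d=0$. At a first blow-up time we can treat all values of
$d$ at once.

\begin{thm}
\label{thm2}
Let $\nu\ge0$, and let $u$ be a weak solution of \eqref{NS} on $[0,T]$ which is
regular on $[0,T)$. Assume that for some $2\le p<+\infty$ and $2<q\le+\infty$
\begin{equation}
\sup_{0<t<T}\,(T-t)\,\|\nabla u(t)\|_p\,\|u(t)\|_q^{\theta}<+\infty,
\qquad \theta=\frac2p\cdot\frac q{q-2},
\label{typeI}
\end{equation}
where $\frac q{q-2}=1$ if $q=\infty$. Then $u(t)\to u(T)$ strongly in
$L^2(\R^3)$ as $t\to T^-$, and \eqref{EE} holds for all $0\le s<t\le T$.
\end{thm}

For $q=\frac{2p}{p-1}$ we have $\theta=2$. Then \eqref{typeI} is a Type I bound
on $\|\nabla u\|_p\|u\|_q^2$, which is H\"older's bound for
$\int|u|^2|\nabla u|dx$. Smaller values of $q$ give weaker conditions. Taking
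$p=2$ and $q=\infty$, we exclude \eqref{cascade}.

\begin{cor}
\label{cor1}
Let $\nu\ge0$, and let $u$ be a weak solution of \eqref{NS} on $[0,T]$ which is
regular on $[0,T)$. Suppose that for some $\gamma\in[\frac25,\frac12]$
\[
\|u(t)\|_\infty\le C(T-t)^{\gamma-1},\qquad \|\nabla u(t)\|_2\le C(T-t)^{-\gamma}
\qquad\forall\,t\in(0,T).
\]
Then no energy is lost at $t=T$, that is, \eqref{EE} holds on $[0,T]$.
\end{cor}

\begin{rem}
The case $\gamma=\frac12$ contains the theorem of \cite{ls}. Indeed, if $\nu>0$
and $\|u\|_\infty^2\le C(T-t)^{-1}$, then
$\frac d{dt}\|\nabla u\|_2^2\le C(T-t)^{-1}\|\nabla u\|_2^2$. Together with
$\nabla u\in L^2_tL^2_x$ this gives $\|\nabla u\|_2^2\le C(T-t)^{-1}$. On the
other hand, let $U\ne0$ be smooth, compactly supported and divergence free. The
field $(T-t)^{-3/5}U(x/(T-t)^{2/5})$ satisfies \eqref{weak} and \eqref{typeI},
loses all its energy at $t=T$, and belongs to none of the earlier classes listed
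above. Of course it does not solve \eqref{NS}.
\end{rem}

\begin{rem}
We do not settle the unconditional problem. We also leave open the range
$\frac95\le p<2$ in Theorem \ref{thm1}, and the case $p=\infty$ in both
theorems. For $p=\infty$ condition \eqref{typeI} is the one of \cite{cw}. It
allows the enstrophy to be dominated by a part of the flow which carries almost
no energy, and our argument does not cover this situation.
\end{rem}

The remaining sections are arranged as follows. Section 2 introduces the
mollified vorticity equation and uses it to bound the enstrophy in terms of
$\|\nabla u\|_p$. Section 3 contains the main step, Theorem \ref{thm3}, on the
persistence of vorticity. Besides the idea of \cite{cw}, its proof uses the
commutator of DiPerna and Lions \cite{dl}, and the control of stretching along
most trajectories as in Crippa and De Lellis \cite{cdl}. It also uses a frame
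moving with the mollified flow as in Vasseur \cite{vas}, and a local form of
Constantin's $L^1$ bound for the vorticity \cite{con}. In Section 4 we locate a
possible energy defect in frequency and in amplitude, rescale it to the
situation of Section 3, and prove Theorem \ref{thm1}. Theorem \ref{thm2} is
proved in Section 5. Two estimates for mollifiers are given in the appendix.

\section{The mollified equations and the enstrophy}

We fix a radial function $0\le\phi\in C_c^\infty(B(0,1))$ with $\int\phi\,dx=1$
which is positive on $\overline{B(0,1/2)}$. We set
$\phi_r(x)=r^{-3}\phi(x/r)$, and $f_r=\phi_r*f$ for a function $f$ on $\R^3$.
We also fix a smooth radial function $0\le\chi\le1$, nonincreasing in $|\xi|$,
with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. The
Littlewood-Paley operators are $P_j=\chi(2^{-j}D)$ and $\Delta_j=P_j-P_{j-1}$,
$j\in\Z$. For a weak solution $u$ we put
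\[
\omega=\nabla\times u,\qquad E=\sup_{t}\|u(t)\|_2^2,\qquad
N(t)=\|\nabla u(t)\|_2=\|\omega(t)\|_2\in[0,+\infty].
\]
The field $-u(x,T-t)$ solves \eqref{NS} with $-\nu$ in place of $\nu$. In order
to use this reversal of time, we allow negative viscosities in the definition of
a weak solution.

Let $\PP$ be the Helmholtz projection. A weak solution satisfies
\begin{equation}
\partial_tu=\nu\Delta u-\PP\nabla\cdot(u\otimes u),\qquad \|u\otimes u\|_1\le E.
\label{proj}
\end{equation}
Hence $t\mapsto u_r(t)$ is Lipschitz continuous with values in every $H^k$. Set
\[
R_r=(u\otimes u)_r-u_r\otimes u_r,\qquad F_r=-\nabla\times(\nabla\cdot R_r),
\qquad \Pi_r=\intl_{\R^3}R_r:\nabla u_r\,dx .
\]
Mollifying \eqref{NS}, we obtain for almost every $t$
\begin{align}
&\frac d{dt}\|u_r\|_2^2+2\nu\|\nabla u_r\|_2^2=2\Pi_r,
\label{flux}\\
&\partial_t\omega_r+(u_r\cdot\nabla)\omega_r
=(\omega_r\cdot\nabla)u_r+\nu\Delta\omega_r+F_r .
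\label{vort}
\end{align}
By Lemma \ref{lemA1} the error term satisfies
\begin{equation}
\sum_{k\in\Z}\|F_{2^{-k}}(t)\|_1^2\le CN(t)^4 .
\label{comm}
\end{equation}
In particular $F_{2^{-k}}\to0$ in $L^1(\R^3\times(0,T))$ as $k\to+\infty$, by
dominated convergence.

The next lemma reduces a general exponent $p$ to $p=2$.

\begin{lem}
\label{lemZ}
Let $\nu\ge0$, $2\le p<+\infty$ and $\alpha=\frac1{p-1}$. Let $u$ be a weak
solution, and let $0\le t_1<t_*\le T$. Assume that $N(t_1)<+\infty$ and
$\nabla u\in L^{1+\alpha}_{loc}([t_1,t_*);L^p)$. For $t_1\le t<t_*$ set
$\tau=t_*-t$ and
\begin{equation}
W(t)=\tau^{p-2}\|\nabla u(t)\|_p^p,\qquad
Z(t)^\alpha=(1+N(t_1)^2)^\alpha+c_p\intl_{t_1}^t\frac{W(s)^\alpha}{t_*-s}\,ds .
\label{defZ}
\end{equation}
Then, for suitable positive constants $c_p$ and $C$ depending only on $p$,
\begin{equation}
\tau Z'=\frac{c_p}\alpha Z^{1-\alpha}W^\alpha,\qquad N^2\le C(Z+\tau Z')
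\qquad\text{a.e. in }(t_1,t_*).
\label{NZ}
\end{equation}
\end{lem}

\noindent{\bf Proof}: The first relation is immediate from \eqref{defZ}. For the
second we use the function
\[
\Phi(\xi,t)=\tau^{-2}\Big(\sqrt{1+\tau^2|\xi|^2}-1\Big),\qquad \xi\in\R^3,
\]
which is convex in $\xi$. Direct computation gives
\begin{align*}
&0\le\Phi\le\min\{|\xi|^2,|\xi|/\tau\},\qquad |\nabla_\xi\Phi|\le1/\tau,\qquad
|\xi||\nabla_\xi\Phi|\le2\Phi,\\
&0\le\partial_t\Phi\le|\xi|\Phi,\qquad |\xi|^2\le2\Phi+\tau|\xi|\Phi .
\end{align*}
Let $Y_r(t)=\int\Phi(\omega_r,t)\,dx$. Note that
$\frac{p-1}p=(1-\alpha)+\frac\alpha p$. Therefore H\"older's inequality and
$\Phi\le|\xi|/\tau$ yield
\begin{equation}
\intl_{\R^3}|\nabla u_r|\,\Phi(\omega_r,t)\,dx
\le\|\nabla u\|_p\,Y_r^{1-\alpha}\,\|\Phi(\omega_r,t)\|_p^\alpha
\le C\tau^{-1}W^\alpha Y_r^{1-\alpha}.
\label{hold}
\end{equation}
We multiply \eqref{vort} by $\nabla_\xi\Phi(\omega_r,t)$ and integrate over
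$\R^3$. The transport term vanishes, and the viscous term is nonpositive by
convexity. Using \eqref{hold} we find
$Y_r'\le C\tau^{-1}W^\alpha Y_r^{1-\alpha}+\tau^{-1}\|F_r\|_1$. Since
$\alpha\le1$, it follows that
\[
\frac d{dt}(1+Y_r)^\alpha\le c_p\tau^{-1}W^\alpha+\tau^{-1}\|F_r\|_1 .
\]
We integrate over $(t_1,t)$ and let $r=2^{-k}\to0$. This shows that
$Y(t):=\int\Phi(\omega,t)\,dx\le Z(t)$ whenever $N(t)<+\infty$. Finally,
\eqref{hold} also holds without mollification, and hence
\[
N^2\le2Y+\tau\intl_{\R^3}|\omega|\,\Phi(\omega,t)\,dx
\le2Z+CW^\alpha Z^{1-\alpha}.
\]
This proves \eqref{NZ}. \Beweisende

\section{Persistence of vorticity}

In this section $v$ is a weak solution on $[0,1]$ with viscosity $\mu\in\R$.
The symbols $\omega$ and $F_r$ refer to $v$.

\begin{thm}
\label{thm3}
For every $K\ge1$ there exists $\var\in(0,1)$ with the following property. Let
$V>0$ and $|\mu|\le\var$. Let either $\sigma=0$, or let $\sigma=\frac18$,
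$\mu\ge0$ and $v$ be regular on $[0,1)$. Assume that
\begin{align}
&\|\nabla v(0)\|_2^2+\intl_0^1(1-t)^\sigma\|\nabla v(t)\|_2^2\,dt\le KV,
\label{H1}\\
&\mes\{x\in\R^3\,|\,|\Delta_0v(x,0)|\ge K^{-1}\}\ge K^{-1}V.
\label{H2}
\end{align}
Then there exists $r\in[\var,1]$ such that $\|\omega_r(1)\|_2^2\ge\var V$.
\end{thm}

\begin{rem}
It is essential that $\var$ does not depend on $V$, and that nothing is assumed
about the shape of the set in \eqref{H2}. This is what allows us to treat
positive intermittency dimensions. The weight $\sigma=\frac18$ is needed only
for Theorem \ref{thm2}, where the dissipation may decay more slowly than any
power of $T-t$.
\end{rem}

The proof takes three subsections. Throughout, all constants depend only on
$K$. In particular they are independent of $V$, $\mu$ and $r$.

\subsection{Choice of the particles}

\begin{lem}
\label{lemS}
There are $r_0,c_1,c_2\in(0,1)$ such that for all $0<r\le r_0$
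\[
\mes\{x\in\R^3\,|\,|\omega_r(x,0)|\ge c_1\}\ge c_2V .
\]
\end{lem}

\noindent{\bf Proof}: All functions are taken at $t=0$. Let $A$ be a subset of
the set in \eqref{H2} with $\mes A=V/K$. Put $h=\Delta_0v/|\Delta_0v|$ on $A$
and $h=0$ elsewhere, and let $\psi=\nabla\times(-\Delta)^{-1}\Delta_0h$. This
operator has a Schwartz kernel, so that
\[
\|\psi\|_1\le CV,\qquad \|\psi\|_\infty\le C,\qquad \|\nabla\psi\|_2\le CV^{1/2}.
\]
We have $\int\omega\cdot\psi\,dx=\int\Delta_0v\cdot h\,dx\ge V/K^2$. Moreover,
\[
\Big|\intl_{\R^3}(\omega-\omega_r)\cdot\psi\,dx\Big|
\le\|\omega\|_2\|\psi-\psi_r\|_2\le CrV .
\]
Hence, for $r\le r_0$ with $r_0$ small,
\[
\frac V{2K^2}\le\intl_{\R^3}\omega_r\cdot\psi\,dx
\le Cc_1V+C\|\omega\|_2\big(\mes\{|\omega_r|\ge c_1\}\big)^{1/2}.
\]
Since $\|\omega\|_2^2\le KV$, the claim follows by choosing $c_1$ small.
\Beweisende

Let $0<r\le r_0$. The field $v_r$ is bounded, continuous, Lipschitz in $x$ and
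divergence free. We denote by $X(a,t)$ its flow, with $X(a,0)=a$. The maps
$X(\cdot,t)$ preserve volume. We write
\[
D_t=\partial_t+v_r\cdot\nabla,\qquad
e(x,t)=r^{-3}\intl_{B(x,2r)}|\nabla v(y,t)|^2\,dy .
\]
Clearly,
\begin{equation}
\intl_{\R^3}e\,dx=C\|\nabla v\|_2^2,\qquad
|\nabla v_r|+r^2|\Delta\omega_r|\le Ce^{1/2}.
\label{ebound}
\end{equation}
By Lemma \ref{lemS} we may choose a set $S$ with $\mes S=c_2V$ on which
$|\omega_r(\cdot,0)|\ge c_1$. For both values of $\sigma$, conservation of
volume and \eqref{H1} imply
\[
\intl_S\bigg(e(a,0)+\intl_0^1(1-t)^{1/8}e(X(a,t),t)\,dt\bigg)da\le CV .
\]
By Chebyshev's inequality there is $S'\subset S$ with
$\mes S'\ge\frac34c_2V$ such that
\begin{equation}
e(a,0)+\intl_0^1(1-t)^{1/8}e(X(a,t),t)\,dt\le C\qquad\forall\,a\in S'.
\label{good}
\end{equation}
From \eqref{ebound}, \eqref{good} and the Cauchy-Schwarz inequality we obtain a
constant $C_1$ such that
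\begin{equation}
\intl_0^1\big(|\nabla v_r|+r^2|\Delta\omega_r|\big)(X(a,t),t)\,dt\le C_1
\qquad\forall\,a\in S'.
\label{stretch}
\end{equation}

\subsection{An estimate near the final time}

If $\sigma=\frac18$, then \eqref{comm} gives no uniform control up to $t=1$. The
following lemma replaces it on the last part of the time interval.

\begin{lem}
\label{lemlate}
Let $v$ be regular on $[0,1)$, and let $0\le\mu\le r^2$. Then for all $a\in S'$
and $0<\delta<1$
\[
\intl_{1-\delta}^1\big|D_t\omega_r-\mu\Delta\omega_r\big|(X(a,t),t)\,dt
\le C\delta^{1/6}.
\]
\end{lem}

\noindent{\bf Proof}: For fixed $(x,t)$ we put
$\widetilde v(y)=v(y,t)-v_r(x,t)$. The Sobolev-Poincar\'e inequality gives
\begin{equation}
\bigg(r^{-3}\intl_{B(x,2r)}|\widetilde v|^6\,dy\bigg)^{1/6}\le Cr\,e^{1/2}.
\label{SP}
\end{equation}
We first bound the local average $m=\phi_{2r}*|\omega|$. As in \cite{con},
multiplying the vorticity equation by $\omega/\sqrt{\eta+|\omega|^2}$ and
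letting $\eta\to0$, we get in the sense of distributions
\[
\partial_t|\omega|+\nabla\cdot(v|\omega|)\le|\nabla v||\omega|+\mu\Delta|\omega| .
\]
The function $m$ is locally Lipschitz for $t<1$. Convolving with $\phi_{2r}$ and
using \eqref{SP}, we find
\[
D_tm\le Cr^{-4}\intl_{B(x,2r)}|\widetilde v||\omega|\,dy+Ce+C\mu r^{-2}e^{1/2}
\le C(e+1).
\]
Since $m(a,0)\le Ce(a,0)^{1/2}$, it follows from \eqref{good} that
\begin{equation}
m(X(a,t),t)\le C(1-t)^{-1/8}\qquad\forall\,a\in S'.
\label{mbound}
\end{equation}

Next, we mollify the vorticity equation in divergence form. Because
$\nabla\cdot\omega=0$, the result can be written as
\[
(D_t\omega_r-\mu\Delta\omega_r)(x)
=-\sum_{k=1}^3\intl_{\R^3}(\partial_k\phi_r)(x-y)
\big(\widetilde v_k\,\omega-\omega_k\,\widetilde v\big)(y)\,dy .
\]
Here $\widetilde v_k$ and $\omega_k$ denote components. We have
$r^{-3}\int_{B(x,r)}|\omega|\,dy\le Cm$, since $\phi$ is positive on
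$\overline{B(0,1/2)}$. By \eqref{SP} and interpolation between $L^1$ and $L^2$,
\[
|D_t\omega_r-\mu\Delta\omega_r|
\le Ce^{1/2}\bigg(r^{-3}\intl_{B(x,r)}|\omega|^{6/5}\,dy\bigg)^{5/6}
\le Ce^{2/3}m^{2/3}.
\]
Along the trajectory of $a\in S'$ we use \eqref{mbound}, H\"older's inequality
and \eqref{good}. This gives
\[
\intl_{1-\delta}^1e^{2/3}m^{2/3}\,dt
\le C\intl_{1-\delta}^1\big((1-t)^{1/8}e\big)^{2/3}(1-t)^{-1/6}\,dt
\le C\delta^{1/6},
\]
which proves the lemma. \Beweisende

\subsection{Proof of Theorem \ref{thm3}}

Set $c_3=c_1\exp(-C_1)$. We choose the parameters in the order $\delta$, $r$,
$\var$.

If $\sigma=0$ we take $\delta=0$. If $\sigma=\frac18$ we fix $\delta>0$ so small
that the bound in Lemma \ref{lemlate} is at most $c_3/4$. This choice does not
depend on $r$. In both cases \eqref{H1} implies
\[
\intl_0^{1-\delta}\|\nabla v(t)\|_2^2\,dt\le CV .
\]

Fix $k_0$ with $2^{-k_0}\le r_0$, and let $J\ge1$ be an integer. By
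\eqref{comm} and the Cauchy-Schwarz inequality,
\[
\sum_{k=k_0+1}^{k_0+J}\ \intl_0^{1-\delta}\|F_{2^{-k}}(t)\|_1\,dt\le CJ^{1/2}V .
\]
Thus there is $r=2^{-k}\in[2^{-k_0-J},r_0]$ with
$\int_0^{1-\delta}\|F_r\|_1\,dt\le CJ^{-1/2}V$. We take $X$, $S$ and $S'$ for
this $r$. If $J$ is large enough, depending only on $K$, then Chebyshev's
inequality and conservation of volume yield a set $S''\subset S'$ with
$\mes S''\ge\frac12c_2V$ such that
\begin{equation}
\intl_0^{1-\delta}|F_r(X(a,t),t)|\,dt\le\frac{c_3}4\qquad\forall\,a\in S''.
\label{Fsmall}
\end{equation}

Finally, we choose $\var\le2^{-2(k_0+J)}$ so small that
$\var\,2^{2(k_0+J)}C_1\le c_3/4$ and $\var\le c_2c_3^2/32$. Then $r\ge\var$ and
$|\mu|\le r^2$. By \eqref{stretch}, the integral of $|\mu\Delta\omega_r|$ along
the trajectory of any $a\in S''$ is at most $c_3/4$.

Let $a\in S''$ and $y(t)=|\omega_r(X(a,t),t)|$. This function is Lipschitz on
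$[0,1]$, and by \eqref{vort}
\[
y'\ge-|\nabla v_r|\,y-|F_r|-|\mu\Delta\omega_r| .
\]
Using Gronwall's lemma together with \eqref{stretch} and \eqref{Fsmall}, we get
\[
y(1-\delta)\ge c_3-\frac{c_3}4-\intl_0^{1-\delta}|\mu\Delta\omega_r|\,dt .
\]
If $\delta>0$, Lemma \ref{lemlate} shows that
\[
y(1)\ge y(1-\delta)-\frac{c_3}4-\intl_{1-\delta}^1|\mu\Delta\omega_r|\,dt .
\]
In both cases $y(1)\ge c_3/4$. Hence $|\omega_r(\cdot,1)|\ge c_3/4$ on the set
$X(S'',1)$, which has the same volume as $S''$. Therefore
$\|\omega_r(1)\|_2^2\ge c_2c_3^2V/32\ge\var V$. \Beweisende

\section{Proof of Theorem \ref{thm1}}

In Subsections 4.1 and 4.2 the viscosity $\nu$ is any real number, $u$ is a weak
solution on $[0,T]$, and $t_*\in(0,T]$ is fixed. For $t<t_*$ and a given
$2<q\le\infty$ we write
\[
\tau=t_*-t,\qquad U(t)=\|u(t)\|_q^{q/(q-2)} .
\]
One may think of $U$ as the velocity of the part of the flow which carries the
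energy, of $U^{-2}$ as its volume, and of $\tau NU$ as the number of turnovers
which fit into the remaining time.

\subsection{Location of the energy defect}

\begin{lem}
\label{lemloc}
Let $E_0>0$ and $K\ge1$. There are constants $c>0$ and $K_1\ge1$ such that the
following holds for all $t<t_*$ sufficiently close to $t_*$ which satisfy
\[
\|u(t)-u(t_*)\|_2^2\ge E_0,\qquad N=N(t)<+\infty,\qquad U=U(t)<+\infty .
\]
\begin{itemize}
\item[(i)] $\tau NU\ge c$.
\item[(ii)] If $\tau NU\le K$, then there is $j\in\Z$ with $2^j\ge\tau^{-1/5}$
and $K_1^{-1}N\le2^j\le K_1N$ such that
\[
\mes\{x\in\R^3\,|\,|\Delta_ju(x,t)|\ge(K_1\tau N)^{-1}\}\ge K_1^{-1}\tau^2N^2 .
\]
\end{itemize}
\end{lem}

\noindent{\bf Proof}: Constants may depend on $E$, $E_0$, $\nu$, $q$ and $K$, and
$o(1)$ refers to $t\to t_*$. We abbreviate $u^j=\Delta_ju$.

\medskip
{\it 1. The defect lies at high frequencies.} Define $j_0$ by
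$2^{j_0}\le\tau^{-1/5}<2^{j_0+1}$. By \eqref{proj} and Bernstein's inequality,
\[
\|P_{j_0}(u(t)-u(t_*))\|_2\le C\tau\big(2^{5j_0/2}+2^{2j_0}\big)=o(1).
\]
Also $\|(I-P_{j_0})u(t_*)\|_2=o(1)$. Since
$\|(I-P_{j_0})u(t)\|_2^2\le2\sum_{j>j_0}\|u^j(t)\|_2^2$, we obtain for $t$ close
to $t_*$
\begin{equation}
\sum_{j>j_0}\|u^j(t)\|_2^2\ge\frac{E_0}3 .
\label{high}
\end{equation}

{\it 2. A decomposition of $u^j(t)$.} Let $\lambda=|\nu|4^j$. Differentiating
$\exp(-\lambda(s-t))u^j(s)$ in $s$ and using \eqref{proj}, we find
$u^j(t)=y^j+z^j$, where
\begin{align*}
y^j&=\exp(-\lambda\tau)u^j(t_*)
+\intl_t^{t_*}\exp(-\lambda(s-t))\big(\lambda u^j-\nu\Delta u^j\big)(s)\,ds,\\
z^j&=\intl_t^{t_*}\exp(-\lambda(s-t))\,\Delta_j\PP\nabla\cdot(u\otimes u)(s)\,ds .
\end{align*}
The Cauchy-Schwarz inequality in time gives
\[
\|y^j\|_2^2\le C\|u^j(t_*)\|_2^2+C|\nu|\intl_t^{t_*}\|\nabla u^j\|_2^2\,ds ,
\]
and so $\sum_{j>j_0}\|y^j\|_2^2=o(1)$. The kernel of $\Delta_j\PP\nabla\cdot$ has
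$L^1$ norm $C2^j$, and therefore $\|z^j\|_1\le C2^j\tau$. Let
$G_j=\{|u^j(t)|\le2|z^j|\}$. Outside $G_j$ we have $|u^j(t)|\le2|y^j|$. Hence
\begin{equation}
\intl_{G_j}|u^j(t)|\,dx\le C2^j\tau,\qquad
\sum_{j>j_0}\ \intl_{\R^3\setminus G_j}|u^j(t)|^2\,dx=o(1).
\label{Gj}
\end{equation}

{\it 3. Proof of (i).} Let $\vartheta=\frac{q-2}{q-1}$, with $\vartheta=1$ if
$q=\infty$. Interpolating between $L^1$ and $L^q$ we get
\[
\intl_{G_j}|u^j(t)|^2\,dx\le C(2^j\tau U)^\vartheta .
\]
Consequently, for $0<\eta<1$,
\[
\sum_{j>j_0,\ 2^j\le\eta/(\tau U)}\|u^j(t)\|_2^2\le C\eta^\vartheta+o(1),\qquad
\sum_{2^j\ge N/\eta}\|u^j(t)\|_2^2\le C\eta^2 .
\]
We fix $\eta$ small. By \eqref{high}, for $t$ close to $t_*$ the indices with
\begin{equation}
j>j_0,\qquad \frac\eta{\tau U}<2^j<\frac N\eta
\label{range}
\end{equation}
contribute at least $E_0/4$ to the sum in \eqref{high}. In particular such
indices exist, which gives $\tau NU\ge\eta^2$.

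\medskip
{\it 4. Proof of (ii).} If $\tau NU\le K$, then \eqref{range} implies
$\eta N/K<2^j<N/\eta$. The number of these indices is bounded, so one of them
satisfies $\|u^j(t)\|_2^2\ge c_4$ with a constant $c_4>0$. Let $c_5>0$ and
$A=\{|u^j(t)|\ge c_5/(\tau N)\}$. By \eqref{Gj},
\[
\intl_{\R^3\setminus A}|u^j(t)|^2\,dx\le\frac{c_5}{\tau N}\,C2^j\tau+o(1)
\le\frac{c_4}2,
\]
provided $c_5$ is small and $t$ is close to $t_*$. H\"older's inequality now
yields
\[
\frac{c_4}2\le(\mes A)^{1-2/q}\|u^j(t)\|_q^2\le C(U^2\mes A)^{1-2/q}.
\]
Thus $\mes A\ge C^{-1}U^{-2}\ge C^{-1}K^{-2}\tau^2N^2$, and (ii) follows.
\Beweisende

\subsection{Blow-up argument}

\begin{lem}
\label{lemblow}
Let either $\sigma=0$, or let $\sigma=\frac18$, $\nu\ge0$ and $u$ be regular on
$[0,t_*)$. Let $t_k\to t_*^-$, and write $\tau_k=t_*-t_k$ and $N_k=N(t_k)$.
Assume that $N_k$ and $U(t_k)$ are finite, that $\tau_kN_k^2\to0$, and that for
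some $K\ge1$
\begin{equation}
\tau_kN_kU(t_k)\le K,\qquad
\intl_{t_k}^{t_*}\Big(\frac{t_*-t}{\tau_k}\Big)^\sigma N(t)^2\,dt\le K\tau_kN_k^2 .
\label{B1}
\end{equation}
Then $u(t_k)\to u(t_*)$ strongly in $L^2(\R^3)$.
\end{lem}

\noindent{\bf Proof}: Otherwise, after passing to a subsequence,
$\|u(t_k)-u(t_*)\|_2^2\ge E_0>0$. For large $k$ let $j_k$ be given by
Lemma \ref{lemloc}(ii), and put $\ell_k=2^{-j_k}$. Then $\ell_k\to0$ and
$K_1^{-1}\le\ell_kN_k\le K_1$. We define
\[
v^{(k)}(y,s)=\frac{\tau_k}{\ell_k}\,u(\ell_ky,t_k+\tau_ks),\qquad
V_k=\tau_k^2N_k^2\ell_k^{-3}.
\]
This is a weak solution on $[0,1]$ with viscosity $\mu_k=\nu\tau_k\ell_k^{-2}$,
and $|\mu_k|\le|\nu|K_1^2\tau_kN_k^2\to0$. By a change of variables and
\eqref{B1},
\[
\|\nabla v^{(k)}(0)\|_2^2=V_k,\qquad
\intl_0^1(1-s)^\sigma\|\nabla v^{(k)}(s)\|_2^2\,ds\le KV_k .
\]
Moreover, Lemma \ref{lemloc}(ii) shows that $|\Delta_0v^{(k)}(0)|\ge K_1^{-2}$ on
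a set of measure at least $K_1^{-1}V_k$. So Theorem \ref{thm3} applies for large
$k$, with an $\var$ independent of $k$. It provides $r_k\in[\var,1]$ such that,
in the original variables,
\[
\|\omega_{\rho_k}(t_*)\|_2^2\ge\var N_k^2,\qquad \rho_k=r_k\ell_k\to0 .
\]
Consequently $\rho_k^2\|\omega_{\rho_k}(t_*)\|_2^2\ge\var^3K_1^{-2}$. On the
other hand, since $u(t_*)\in L^2$, dominated convergence gives
\[
\rho^2\|\omega_\rho(t_*)\|_2^2
\le C\intl_{\R^3}|\rho\xi|^2|\widehat\phi(\rho\xi)|^2|\widehat u(\xi,t_*)|^2\,d\xi
\to0\qquad\text{as}\quad\rho\to0 .
\]
This is a contradiction. \Beweisende

\subsection{Proof of Theorem \ref{thm1} completed}

Let $f(t)=\|\nabla u(t)\|_p$, so that $\mes\{f>\lambda\}\le C\lambda^{-\beta}$
for all $\lambda>0$.

\medskip
{\it 1. A bound for the dissipation.} Let $t_1\in[0,T)$ with $N(t_1)<+\infty$.
We claim that, with a constant depending on $t_1$,
\begin{equation}
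\intl_t^{t'}N(s)^2\,ds\le C(t'-t)^{1/5}\qquad\forall\,t_1\le t<t'\le T .
\label{morrey}
\end{equation}
With $\alpha=\frac1{p-1}$ we have $1+\alpha<\beta$ and
$1-\frac{1+\alpha}\beta=\frac\alpha5$. Hence
$\int_If^{1+\alpha}ds\le C|I|^{\alpha/5}$ for every interval $I$. We apply
Lemma \ref{lemZ} with $t_*=t'$. The integrand in \eqref{defZ} equals
$(t'-s)^{-\alpha}f(s)^{1+\alpha}$. Summing over the intervals on which $t'-s$
has a given dyadic size, we obtain $Z(t)\le C(t'-t)^{-4/5}$, with $C$
independent of $t'$. Integration by parts gives
$\int_t^{t'}(t'-s)Z'\,ds\le\int_t^{t'}Z\,ds$. Now \eqref{morrey} follows from
\eqref{NZ}.

\medskip
{\it 2. Strong convergence along sequences.} We show that for every
$t_*\in(0,T]$ there is a sequence $t_k\to t_*^-$ with $u(t_k)\to u(t_*)$ in
$L^2$. We also show that, if $t_*<T$, there is such a sequence with
$t_k\to t_*^+$.

Choose $t_1<t_*$ with $N(t_1)<+\infty$. By \eqref{morrey} there are
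$t_k\to t_*^-$ with $N_k^2\le C\tau_k^{-4/5}$, in the notation of
Lemma \ref{lemblow}. Suppose that $\|u(t_k)-u(t_*)\|_2^2\ge E_0>0$ along a
subsequence. We take $q=6$, so that $U\le CN^{3/2}$ by Sobolev's inequality.
Lemma \ref{lemloc}(i) gives $\tau_kN_k^{5/2}\ge C^{-1}$. Thus $N_k$ is
comparable to $\tau_k^{-2/5}$, and
\[
\tau_kN_kU(t_k)\le C,\qquad
\intl_{t_k}^{t_*}N^2\,dt\le C\tau_k^{1/5}\le C\tau_kN_k^2\to0 .
\]
Lemma \ref{lemblow} with $\sigma=0$ now yields a contradiction. The bound
\eqref{morrey} also holds to the right of $t_*$, and the case $\sigma=0$ does
not depend on the sign of $\nu$. So the same argument, applied to $-u(x,T-t)$,
gives the sequence from the right.

\medskip
{\it 3. The flux is small away from finitely many times.} For $0<r\le1$ set
\[
h_r(t)=r^{\frac52-\frac3p}f(t),\qquad g_r(t)=r^{\frac52}\|\nabla u_r(t)\|_\infty,
\qquad \kappa=\min\Big\{3,\frac p{p-2}\Big\}.
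\]
Note that $\kappa>\beta$. Since $\beta(\frac52-\frac3p)=\frac52$, we have
\begin{equation}
\mes\{h_r>\lambda\}\le C\lambda^{-\beta}r^{5/2}\qquad\forall\,\lambda>0 .
\label{hr}
\end{equation}
Fix $0<\eta<1$, and let $\mathcal B_r=\{t\in[0,T]\,|\,g_r(t)>\eta^\kappa\}$. By
Lemma \ref{lemA2} and \eqref{hr},
\begin{equation}
\intl_{[0,T]\setminus\mathcal B_r}|\Pi_r|\,dt
\le Cr^{-5/2}\intl_0^T\min\{h_r,\eta\}^\kappa\,dt\le C\eta^{\kappa-\beta},
\label{small}
\end{equation}
where $C$ is independent of $r$ and $\eta$.

By the same lemma, $g_r$ has Lipschitz constant at most $C_2r^{-5/2}$. Let
$l_r=\eta^\kappa r^{5/2}/(2C_2)$. Within distance $l_r$ of $\mathcal B_r$ we
have $g_r>\eta^\kappa/2$, and hence $h_r>C^{-1}\eta^\kappa$. In view of
\eqref{hr}, for small $r$ a $2l_r$-separated subset of $\mathcal B_r$ has at
most $n$ elements, where $n$ depends on $\eta$ but not on $r$. So
$\mathcal B_r$ is covered by $n$ intervals of length $4l_r$. Along a suitable
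sequence $r_k\to0$ their centers converge to points $s_1,\dots,s_n\in[0,T]$.

\medskip
{\it 4. Conclusion.} Let $H(t)=\|u(t)\|_2^2+2\nu\int_0^tN^2\,ds$. Consider
finitely many disjoint intervals $[a_i,b_i]\subset[0,T]$ which contain none of
the points $s_1,\dots,s_n$. For large $k$ they do not meet $\mathcal B_{r_k}$.
We integrate \eqref{flux} over each of them, use \eqref{small}, and let
$k\to+\infty$. This gives
\begin{equation}
\sum_i|H(b_i)-H(a_i)|\le C\eta^{\kappa-\beta}.
\label{var}
\end{equation}
Now let $0<s<t\le T$. The points $s_1,\dots,s_n$ divide $(s,t)$ into finitely
many open intervals. In each of them we take an interval $[a_i,b_i]$, and we let
$a_i$ and $b_i$ tend to the two endpoints along the sequences found in Step 2.
Then \eqref{var} implies $|H(t)-H(s)|\le C\eta^{\kappa-\beta}$. Letting
$\eta\to0$ we obtain \eqref{EE}. In particular $\|u(t)\|_2$ is continuous on
$(0,T]$. Since $u$ is weakly continuous, $u\in C((0,T];L^2)$. \Beweisende

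\section{Proof of Theorem \ref{thm2}}

We take $t_*=T$ and $\tau=T-t$. Since $u$ is regular, \eqref{EE} holds on
$[0,T)$. Hence $\|u(t)\|_2$ has a limit as $t\to T^-$, and by weak continuity so
does $\|u(t)-u(T)\|_2$. It suffices to show that the latter limit is zero.
Suppose, on the contrary, that
\begin{equation}
\|u(t)-u(T)\|_2^2\ge E_0>0\qquad\text{for all $t$ close to $T$}.
\label{defect}
\end{equation}
We shall find a sequence of times to which Lemma \ref{lemblow} applies with
$\sigma=\frac18$.

Let $W$ and $Z$ be as in Lemma \ref{lemZ} with $t_1=0$. Then $W$ is continuous
and $Z$ is of class $C^1$ on $[0,T)$, so that \eqref{NZ} holds everywhere.
Condition \eqref{typeI} says that $W\le C(\tau U)^{-2}$. We apply
Lemma \ref{lemloc}(i) once with the given $q$, and once with $q=6$ together with
Sobolev's inequality. For $t$ close to $T$ this gives
\begin{equation}
W\le C(\tau U)^{-2}\le CN^2,\qquad N^2\ge C^{-1}\tau^{-4/5}.
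\label{WN}
\end{equation}
In particular $W\in L^1(0,T)$. By \eqref{NZ} and Young's inequality we have
$\tau Z'\le\frac12Z+CW$, that is, $(\tau^{1/2}Z)'\le C\tau^{-1/2}W$. Therefore,
by dominated convergence,
\begin{equation}
\tau Z(t)\le C\tau^{1/2}+C\intl_0^t\Big(\frac{T-t}{T-s}\Big)^{1/2}W(s)\,ds\to0
\qquad\text{as}\quad t\to T^- .
\label{tauZ}
\end{equation}

There are times $s_k\to T^-$ at which $\tau Z'>\frac12Z$. Indeed, otherwise
$\tau Z'\le\frac12Z$ near $T$. This would imply $Z\le C\tau^{-1/2}$, and then
$N^2\le C\tau^{-1/2}$ by \eqref{NZ}, contrary to \eqref{WN}.

By \eqref{tauZ} the positive function $\tau Z$ attains its maximum over
$[s_k,T)$ at some point $t_k$. If $t_k>s_k$, then $\tau Z'=Z$ at $t_k$. If
$t_k=s_k$, then $\frac12Z<\tau Z'\le Z$ at $t_k$. In both cases the first
relation in \eqref{NZ} shows that $W(t_k)$ and $Z(t_k)$ are comparable,
uniformly in $k$. Combining this with the second relation in \eqref{NZ} and with
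\eqref{WN}, we obtain, with $\tau_k=T-t_k$ and $N_k=N(t_k)$,
\begin{equation}
N_k^2\le CZ(t_k)\le CW(t_k)\le C(\tau_kU(t_k))^{-2}\le CN_k^2 .
\label{chain}
\end{equation}
Hence $\tau_kN_kU(t_k)\le C$, and $\tau_kN_k^2\le C\tau_kZ(t_k)\to0$.

It remains to verify the second condition in \eqref{B1}. By the choice of $t_k$
we have $Z(t)\le Z(t_k)\tau_k/\tau$ for $t_k\le t<T$. Using \eqref{NZ},
integrating by parts, and applying \eqref{chain}, we get
\begin{align*}
\intl_{t_k}^T\tau^{1/8}N^2\,dt
&\le C\intl_{t_k}^T\big(\tau^{1/8}Z+\tau^{9/8}Z'\big)\,dt
\le C\intl_{t_k}^T\tau^{1/8}Z\,dt\\
&\le C\tau_k^{9/8}Z(t_k)\le C\tau_k^{9/8}N_k^2 .
\end{align*}
Lemma \ref{lemblow} now shows that $u(t_k)\to u(T)$ strongly in $L^2$, which
contradicts \eqref{defect}. This proves Theorem \ref{thm2}. Corollary
\ref{cor1} is the special case $p=2$, $q=\infty$, for which $\theta=1$.
\Beweisende

\appendix
\section{Two estimates for mollifiers}

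The first lemma is a square summable form of the commutator lemma of \cite{dl}.
It rests on approximation by affine functions at most scales, as in Dorronsoro
\cite{dor}.

\begin{lem}
\label{lemA1}
Let $v\in H^1(\R^3;\R^3)$ and $R_r=(v\otimes v)_r-v_r\otimes v_r$. Then
\[
\sum_{k\in\Z}\|\nabla^2R_{2^{-k}}\|_1^2\le C\|\nabla v\|_2^4 .
\]
\end{lem}

\noindent{\bf Proof}: Let $Q(f,g)=(f\otimes g)_r-f_r\otimes g_r$. This bilinear
expression does not change when constants are added to $f$ or $g$. It is
constant in $x$ if both $f$ and $g$ are affine. Letting the derivatives fall on
the mollifier, we see that
\[
|\nabla^2Q(f,g)(x)|\le Cr^{-5}\|f\|_{L^2(B(x,r))}\|g\|_{L^2(B(x,r))}.
\]
Fix $x$, and write $v=v_r(x)+L+h$, where $L(y)=((y-x)\cdot\nabla)v_r(x)$. Then
\[
\nabla^2R_r(x)=\nabla^2\big(Q(L,h)+Q(h,L)+Q(h,h)\big)(x).
\]
With $A_r(x)=r^{-5/2}\|h\|_{L^2(B(x,r))}$ it follows that
$|\nabla^2R_r|\le CA_r(|\nabla v_r|+A_r)$. By Plancherel's theorem,
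\[
\|A_r\|_2^2=Cr^{-5}\intl_{\R^3}|\widehat v(\xi)|^2\intl_{B(0,r)}
\big|e^{iy\cdot\xi}-\widehat\phi(r\xi)(1+iy\cdot\xi)\big|^2\,dy\,d\xi .
\]
Here $\widehat\phi$ is a Schwartz function with $\widehat\phi(0)=1$ and
$\nabla\widehat\phi(0)=0$. So the inner integrand is at most
$C\min\{|r\xi|^4,1\}$, and
\[
\|A_r\|_2^2\le C\intl_{\R^3}\min\{|r\xi|^2,|r\xi|^{-2}\}\,
|\xi|^2|\widehat v(\xi)|^2\,d\xi .
\]
Thus $\sum_k\|A_{2^{-k}}\|_2^2\le C\|\nabla v\|_2^2$. Since
$\|\nabla^2R_r\|_1\le C\|A_r\|_2\|\nabla v\|_2$, the lemma follows. \Beweisende

\begin{lem}
\label{lemA2}
Let $u$ be a weak solution, $2\le p<+\infty$ and $0<r\le1$. Let $h_r$, $g_r$ and
$\kappa$ be as in Step 3 of Subsection 4.3. Then, with $C$ depending only on
$p$, $E$ and $\nu$,
\[
|\Pi_r|\le Cr^{-5/2}\min\{h_r^\kappa,g_r\},\qquad g_r\le Ch_r,\qquad
|g_r(t)-g_r(s)|\le Cr^{-5/2}|t-s| .
\]
\end{lem}

\noindent{\bf Proof}: The bound $g_r\le Ch_r$ is Young's inequality for
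convolutions. Since $\|R_r\|_1\le2E$, we have $|\Pi_r|\le Cr^{-5/2}g_r$. From
\eqref{proj} we get
\[
\|\partial_t\nabla u_r\|_\infty\le Cr^{-5}E+C|\nu|r^{-9/2}E^{1/2},
\]
which gives the Lipschitz bound.

Finally, let $\delta_yu(x)=u(x-y)-u(x)$. As in \cite{cet},
\[
R_r=\intl_{\R^3}\phi_r(y)\,\delta_yu\otimes\delta_yu\,dy-(u-u_r)\otimes(u-u_r),
\qquad
\partial_iu_r=\intl_{\R^3}\partial_i\phi_r(y)\,\delta_yu\,dy .
\]
Hence $|\Pi_r|\le Cr^{-1}\sup_{|y|\le r}\|\delta_yu\|_3^3$. Let $|y|\le r$, so
that $\|\delta_yu\|_p\le r\|\nabla u\|_p$. If $p\ge3$, interpolation between
$L^2$ and $L^p$ gives $\|\delta_yu\|_3^3\le C(r\|\nabla u\|_p)^{p/(p-2)}$. If
$p<3$, interpolation between $L^p$ and $L^{3p/(3-p)}$ and Sobolev's inequality
give $\|\delta_yu\|_3\le Cr^{2-3/p}\|\nabla u\|_p$. In both cases
$|\Pi_r|\le Cr^{-5/2}h_r^\kappa$. \Beweisende

\end{document}
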